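\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FREQ}{\mathrm{Freq}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\anc}{\mathsf{anc}}
\newcommand{\oth}{\mathsf{oth}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Random forests and the random-cluster model]{The local limit of random forests and of the random-cluster model on graphs of large degree}
\author{Claude}
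\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any graph of large maximum degree $d$. We study the random-cluster model on $G$ with edge weights of order $1/d$ and an arbitrary real cluster weight $q\ge0$. The case $q=0$ is a random spanning forest. We show that one explicit variational problem determines the free energy and, with exponentially high probability, the densities of all small rooted neighborhoods. No regularity, expansion or girth is assumed.

We deduce that along dense graphs converging to a graphon, the model converges locally to a multi-type branching process. This holds at every edge weight if $q\le2$, and at all but countably many if $q>2$. As an application, we find the size of the giant cluster for every connected graphon, and show that the phase transition is continuous exactly when $q\le2$.
\end{abstract}

\maketitle

\section{Introduction}

Two classical facts describe sparse random subgraphs of the complete graph $K_n$ near a typical vertex. Percolation with parameter $\lambda/n$ looks like a Poisson$(\lambda)$ Galton--Watson tree. A uniform spanning tree (UST) looks like a Poisson$(1)$ Galton--Watson tree conditioned to survive \cite{Gr}. Both facts have been extended to convergent sequences of dense graphs, the first by Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR} and the second by Hladk\'y, Nachmias and Tran \cite{HNT}. The two proofs are unrelated, and the two limits look different.

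Percolation is a member of the random-cluster family, and the UST lies on its boundary. They are also the two tractable cases, since one has independent edges and the other is determinantal. Our goal is to describe the whole family, on all graphs of large degree. We begin with the finite statement.

Let $V$ be a set of $n$ vertices and let $E$ be the set of all pairs in $V$. A \textbf{network} is a symmetric matrix $\beta=(\beta_{xy})_{x,y\in V}$ with nonnegative entries and zero diagonal. It is a \textbf{$(\delta,D)$-network} if
\[
n\ge 1/\delta,\qquad \beta_{xy}\le\delta,\qquad \sum_y\beta_{xy}\le D\qquad\text{for all }x,y .
\]
The main example is a simple graph of large maximum degree $d$ with weight $\lambda/d$ on each edge. The components of $(V,A)$, for $A\subseteq E$, are called \textbf{clusters}. If there are $k(A)$ of them, then $c(A)=|A|-n+k(A)$ is the number of independent cycles in $A$. For $q\ge0$ the \textbf{random-cluster measure} is
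\begin{equation}\label{eq:model}
\mu(A)=\frac1Z\,q^{c(A)}\prod_{e\in A}\beta_e\qquad (0^0=1).
\end{equation}
For $q>0$ this is the usual Fortuin--Kasteleyn measure with edge parameters $q\beta_e/(1+q\beta_e)$. For $q=0$ it is a random spanning forest, also called the arboreal gas. If all edges of a connected graph $G$ have the same weight $\beta$, then $Z=\beta^{n-1}T_G(1+1/\beta,1+q\beta)$, where $T_G$ is the Tutte polynomial. In that case $q=0$ and $\beta\to\infty$ give the UST.

Put
\[
g(b)=\int_0^b e^{qs}\,ds,\qquad f=\frac{g}{1+g},\qquad \psi=f^{-1},\qquad I(m)=\int_0^m\psi(s)\,ds .
\]
Thus $f(b)$ equals $b/(1+b)$, $1-e^{-b}$ and $\tanh b$ for $q=0,1,2$ respectively. Integrals, inner products and norms on $V$ refer to the uniform probability measure, while $(\beta v)_x=\sum_y\beta_{xy}v_y$. Products and functions of vectors are taken coordinatewise. A \textbf{profile} is a function $m:V\to[0,1]$. We define
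\begin{equation}\label{eq:F}
\cF(m)=\tfrac12\ip{m}{\beta m}-\int I(m),\qquad \cF^*=\max_m\cF(m),
\end{equation}
and call $m$ \textbf{$\eps$-optimal} if $\cF(m)\ge\cF^*-\eps$.

Fix $r\ge1$. Let $B_A(x,r)$ be the graph, rooted at $x$, formed by the edges of $A$ that have an endpoint at distance less than $r$ from $x$ in $A$. Let $T$ be a finite tree with root $o$ and height at most $r$. Write $\partial T$ for its vertices at height $r$, $T^\circ$ for its other vertices, and $\stab_T$ for its group of root-preserving automorphisms. Given vertex weights $a\in[0,1]^V$, set
\[
N_T(A)=\frac1n\sum_{x\in V}a_x\one\{B_A(x,r)\cong T\}.
\]
The case $a\equiv1$ is the one to keep in mind. For a profile $m$ put $\pi=(1-m)e^{-\beta(1-m)}$ and
\begin{equation}\label{eq:freq}
\FREQ(T;m)=\frac{1}{n|\stab_T|}\sum_{(x_i)\in V^{V(T)}}a_{x_o}\prod_{ij\in E(T)}\beta_{x_ix_j}\prod_{i\in T^\circ}\pi_{x_i}\cdot Q\big((m_{x_j})_{j\in\partial T}\big).
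\end{equation}
Here $Q(p_1,\dots,p_k)=\EXP\, q^{(J-1)_+}$, where $J$ is a sum of independent Bernoulli variables with means $p_1,\dots,p_k$. Let $\cT$ be the set of isomorphism classes of such trees with at most $L$ vertices.

\begin{thm}\label{thm:main}
Let $q\ge0$, $D\ge1$, $\eps>0$ and $r,L\in\mathbb N$. There exist $\delta,c>0$ such that the following hold for every $(\delta,D)$-network and every $a\in[0,1]^V$.
\begin{enumerate}
\item[(i)] We have $\big|\frac1n\log Z-\frac12\ip{1}{\beta1}-(q-1)\cF^*\big|\le\eps$.
\item[(ii)] With $\mu$-probability at least $1-e^{-cn}$ there is an $\eps$-optimal profile $m$ with
\[
\sum_{T\in\cT}\big|N_T(A)-\FREQ(T;m)\big|\le\eps .
\]
\item[(iii)] If $q\le2$, then $\cF$ has a unique maximizer $M$, and \textup{(ii)} holds with $m=M$.
\end{enumerate}
\end{thm}

To pass to the limit, let $W:[0,1]^2\to[0,1]$ be a graphon, viewed as an operator on $L^2[0,1]$ with norm $\|W\|$. For $\lambda>0$ let $\cF_\lambda$ be the functional \eqref{eq:F} with $\lambda W$ in place of $\beta$, and let $\Lambda(\lambda)$ be its maximum. Every maximizer $M$ satisfies $M=f(\lambda WM)$, see Lemma~\ref{lem:graphon}.

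\begin{defn}\label{def:kappa}
Let $M$ maximize $\cF_\lambda$ and put $b=\lambda WM$. The branching process $\kappa=\kappa(q,\lambda,W,M)$ has types $(\anc,x)$ and $(\oth,x)$ with $x\in[0,1]$.
\begin{enumerate}
\item The root has a uniform location $x$. It is $\anc$ with probability $M(x)$ and $\oth$ otherwise.
\item Every particle at $x$ has $\oth$ children forming a Poisson process of intensity $\lambda W(x,y)(1-M(y))\,dy$.
\item An $\anc$ particle at $x$ has, in addition and independently, $j\ge1$ children of type $\anc$ with probability $q^{j-1}b(x)^j/(j!\,g(b(x)))$. Their locations are independent with density $\lambda W(x,\cdot)M(\cdot)/b(x)$.
\end{enumerate}
\end{defn}

In the next results $G_n$ is a simple graph on $n$ vertices, the sequence $(G_n)$ converges to $W$ in the cut-distance, and $A_n$ is a sample of \eqref{eq:model} with weight $\lambda/n$ on each edge of $G_n$.

\begin{thm}\label{thm:graphon}
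For all $q\ge0$ and $\lambda>0$ we have $\frac1n\log Z\to\frac\lambda2\ip{1}{W1}+(q-1)\Lambda(\lambda)$. The maximizer $M$ of $\cF_\lambda$ is unique for every $\lambda$ if $q\le2$, and for all but countably many $\lambda$ if $q>2$. Whenever it is unique, $A_n$ almost surely converges to $\kappa$ in the Benjamini--Schramm sense.
\end{thm}

For regular graphs neither density nor convergence is needed.

\begin{corollary}\label{cor:regular}
Consider any sequence of simple $d$-regular graphs with $d\to\infty$ and edge weights $\lambda/d$. Exclude one value of $\lambda$ if $q>2$. Then the random-cluster model converges in probability, in the Benjamini--Schramm sense, to the process $\kappa$ of the graphon $W\equiv1$.
\end{corollary}

The excluded value is the critical point $\frac{2(q-1)\log(q-1)}{q(q-2)}$ of the complete graph \cite{BGJ}. On dense graphs the local limit also determines the global phase transition. Put $\lambda_c=\sup\{\lambda:\Lambda(\lambda)=0\}$.

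\begin{thm}\label{thm:giant}
Suppose that $W$ is connected and that $\cF_\lambda$ has a unique maximizer $M$. Then with probability tending to one, the largest cluster of $A_n$ has $(\int M+o(1))n$ vertices and every other cluster has $o(n)$ vertices. We have $M=0$ for $\lambda<\lambda_c$ and $M>0$ almost everywhere for $\lambda>\lambda_c$. Moreover:
\begin{enumerate}
\item[(i)] if $q\le2$, then $\lambda_c=1/\|W\|$ and $\int M$ is continuous in $\lambda$;
\item[(ii)] if $q>2$, then $0<\lambda_c<1/\|W\|$ and $\int M$ stays bounded away from $0$ as $\lambda\downarrow\lambda_c$.
\end{enumerate}
\end{thm}

For $q=0$ the equation for $M$ reads $(1-M)b=M$. So $b$ is an eigenfunction, with eigenvalue $1$, of the mean offspring operator of the $\oth$ particles. Hence the finite trees of a random forest are exactly critical at every $\lambda>\lambda_c$. The case $q=0$ also gives the local limit of uniform forests with a prescribed number of edges.

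\begin{corollary}\label{cor:forest}
Let $q=0$, let $W$ be nondegenerate, and put $s(\lambda)=\frac\lambda2(\ip{1}{W1}-\ip{M}{WM})$. Every $s\in(0,1)$ equals $s(\lambda)$ for some $\lambda$. For such $\lambda$, a uniformly chosen spanning forest of $G_n$ with $\lfloor sn\rfloor$ edges almost surely converges to $\kappa$ in the Benjamini--Schramm sense.
\end{corollary}

\subsection{Dense and sparse graph limits}\label{sec:limits}
We use the terminology of \cite{Lo}. A graphon is \textbf{nondegenerate} if $\deg=W1$ is positive almost everywhere. It is \textbf{connected} if $W\ne0$ and there is no set $S$ of measure in $(0,1)$ with $W=0$ almost everywhere on $S\times S^c$.

If $G_n\to W$, then the vertices can be labelled so that the associated step graphons $W_n$ converge to $W$ in the cut-norm \cite[Theorem 11.59]{Lo}. Since $\|W_n-W\|^4\le t(C_4,W_n-W)\le4\|W_n-W\|_\square$ by \cite[Lemma 8.12]{Lo}, they also converge in the operator norm. We fix such a labelling, and identify vectors indexed by $V(G_n)$ with step functions on $[0,1]$.

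Benjamini--Schramm convergence \cite{BS} to $\kappa$ means that for all $r$ and $T$, the proportion of vertices $x$ with $B_{A_n}(x,r)\cong T$ tends to the probability that the first $r$ generations of $\kappa$ form a copy of $T$.

\subsection{Necessity of the assumptions}
The weights must be small, since for a union of disjoint triangles with fixed weights the limit is not a tree. Uniqueness of $M$ cannot be dropped from Theorem~\ref{thm:graphon}. Indeed, take $q>2$, $W\equiv\frac12$ and $\lambda=\lambda_c$. Quasirandom graphs whose densities tend to $\frac12$ slowly from above, or slowly from below, have different local limits. Finally, two disjoint cliques show that Theorem~\ref{thm:giant} needs connectivity.

\subsection{Discussion}
On the complete graph, the free energy and the giant cluster were found by Bollob\'as, Grimmett and Janson \cite{BGJ} for $q>0$. Random forests of $K_n$ were analyzed by \L uczak and Pittel \cite{LP}, see also \cite{MY,BCHS}. These works use the symmetry of $K_n$, and they give finer information there than we do. For integer $q\ge2$, the free energy in Theorem~\ref{thm:main}(i) is that of a Potts model, for which Basak and Mukherjee \cite{BM} proved the mean-field approximation on general graphs. For $q=1$, Theorem~\ref{thm:giant} is due to \cite{BBCR}, and we quote that case rather than reprove it.

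A parallel theory exists for locally tree-like graphs. See \cite{BBC,CH,RC} for the free energy. Bencs and Borb\'enyi \cite{BB} treat the local limit and the giant cluster on regular graphs of fixed degree when $q>2$. The graphs considered here may be irregular and full of short cycles. When $q<1$ there is the further difficulty that the FKG inequality fails. Even the negative correlation of two edges in a random forest is known only in special cases \cite{Pu}.

The local limit of the UST is known for dense graphs \cite{HNT} and for regular graphs of large degree \cite{NP}. M\'esz\'aros and Peled \cite{MP} describe it on all graphs of large minimum degree. The UST corresponds to $\lambda=\infty$ and is not itself covered by our theorems, but its limit appears as an endpoint. Let $q=0$ and let $W$ be nondegenerate. Then each $\anc$ particle has exactly one $\anc$ child. As $\lambda\to\infty$ we have $M\to1$ (see Section~\ref{sec:forests}), and so $\lambda(1-M)=\lambda/(1+\lambda WM)\to1/\deg$ in measure. With these values, Definition~\ref{def:kappa} becomes the process $\kappa_W$ of \cite{HNT}, from which we have borrowed the names of the types and the shape of \eqref{eq:freq}. For $q=1$, forgetting the marks $\anc$ and $\oth$ gives the Poisson branching process of \cite{BBCR}. So the two limits belong to one family.

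\subsection{About the proof of Theorem~\ref{thm:main}}
We join every vertex to a ghost vertex by an edge of small weight $h$, a standard device in percolation theory \cite{AB}. Call a vertex wet if it is connected to the ghost. The other clusters then have bounded expected size. Resampling the edges at one vertex therefore changes the wet set very little, and the conditional law of these edges is explicit. An averaging argument in the spirit of Chatterjee \cite{Ch} shows that the weighted numbers of wet neighbors define a random profile $m$ which nearly solves $m=f(\beta m)$. This profile determines all local statistics.

The equation can have many solutions, and we must show that $m$ is nearly optimal. For $q\le2$ we use that $\cF$ is concave as a function of $m^2$, a substitution familiar from sublinear elliptic equations \cite{BO}. For $q>2$ we color the clusters and compare with a two-spin system, following \cite{BGJ,BBC,BB}. The two-spin system is handled by a net argument as in \cite{CD,BM}.

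It remains to remove the ghost, which changes probabilities by a factor $e^{O(hn)}$. For this we need exponential concentration at a rate that does not depend on $h$. We obtain it by running the entire argument under a small exponential tilt by the error that we wish to bound. The key point is that the tilt changes the probability of being wet by a small \emph{relative} amount. An additive bound would not suffice, because the tilt is much stronger than the ghost field.

\subsection{Organisation of the paper}
Section~\ref{sec:var} studies the variational problem. Section~\ref{sec:ghost} analyzes the tilted model with a ghost. Theorems~\ref{thm:main} and~\ref{thm:graphon} and Corollary~\ref{cor:regular} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:giant} contains the proofs of Theorem~\ref{thm:giant} and Corollary~\ref{cor:forest}.

\section{The variational problem}\label{sec:var}

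For $q>0$ we have $\psi(m)=\frac1q\log\frac{1+(q-1)m}{1-m}$, and for $q=0$ we have $\psi(m)=\frac m{1-m}$. In both cases, with $\chi(m)=(1-m)(1+(q-1)m)$,
\begin{equation}\label{eq:psi}
\psi'=\frac1\chi\ge\frac1{1+q},\qquad
\psi''(m)=\frac{(2-q)(1-m)+qm}{\chi(m)^2}.
\end{equation}
In particular $I$ is increasing and strongly convex, and $I(m)=\frac12m^2+\frac{2-q}6m^3+O(m^4)$.

Let $M$ be a maximizer of $\cF$. Moving from $M$ along line segments and using the convexity of $I$, we see that $M$ also maximizes $m\mapsto\ip{m}{\beta M}-\int I(m)$. Hence
\begin{equation}\label{eq:fixed}
M=f(\beta M).
\end{equation}
This argument and the first part of the next lemma apply equally with $\lambda W$ in place of $\beta$.

\begin{lem}\label{lem:concave}
Let $q\le2$. If $M$ is a maximizer, then $\cF^*-\cF(m)\ge\frac1{24}\|m-M\|_4^4$ for every profile $m$. Moreover, on a finite network, for all profiles $m,m'$ with $0<m<1$,
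\begin{equation}\label{eq:tangent}
\cF(m')-\cF(m)\le\frac12\int\big(m'^2-m^2\big)\frac{\beta m-\psi(m)}{m}.
\end{equation}
\end{lem}
\begin{proof}
For $q\le2$ the function $\chi$ is nonincreasing, so $\chi\le1$. If $q\le1$ then $\chi(m)\le1-m$. So \eqref{eq:psi} gives $\psi''(m)\ge m$ for all $q\in[0,2]$. Consequently
\[
\Big(\frac{\psi(m)}m\Big)'=\frac1{m^2}\int_0^my\psi''(y)\,dy\ge\frac m3 ,
\]
which says that $s\mapsto I(\sqrt s)$ has second derivative at least $\frac1{12}$. The map $s\mapsto\ip{\sqrt s}{\beta\sqrt s}$ is concave, because $\sqrt{s_xs_y}$ is concave and $\beta\ge0$. So $\cF$ is strongly concave in $s=m^2$, and
\[
\cF^*-\cF(m)\ge\tfrac1{24}\|m^2-M^2\|_2^2\ge\tfrac1{24}\|m-M\|_4^4 .
\]
Inequality \eqref{eq:tangent} states that this concave function lies below its tangent plane at $m^2$.
\end{proof}

\begin{lem}\label{lem:graphon}
Let $W$ be a graphon and $\lambda>0$.
\begin{enumerate}
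\item[(a)] Every maximizing sequence for $\cF_\lambda$ has a subsequence converging in $L^2$ to a maximizer. Every maximizer satisfies $M=f(\lambda WM)$.
\item[(b)] The maximizer is unique if $q\le2$. If $q>2$, it is unique outside a countable set of $\lambda$.
\item[(c)] If the maximizer $M$ at $\lambda$ is unique, then maximizers at $\lambda'$ converge to $M$ in $L^2$ as $\lambda'\to\lambda$, and $\Lambda'(\lambda)=\frac12\ip{M}{WM}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Pass to a weakly convergent subsequence $m_k\rightharpoonup M$. Since $W$ is compact, the quadratic term converges. The functional $\int I$ is weakly lower semicontinuous. So $M$ is a maximizer and $\int I(m_k)\to\int I(M)$. Strong convexity of $I$, applied to the midpoints $(m_k+M)/2$, now gives $\|m_k-M\|_2\to0$. The equation is \eqref{eq:fixed}.

(b) For $q\le2$ use Lemma~\ref{lem:concave}. In general $\Lambda$ is convex, and $\frac12\ip{m}{Wm}$ is a subgradient of it for each maximizer $m$. So outside a countable set of $\lambda$, all maximizers have the same value of $\ip{m}{Wm}$, and hence of $\int I(m)$. Let $m,m'$ be two of them. Since $W\ge0$, we have $\cF_\lambda(m\vee m')+\cF_\lambda(m\wedge m')\ge\cF_\lambda(m)+\cF_\lambda(m')$, so $m\vee m'$ is a maximizer too. As $I$ is strictly increasing, $m=m\vee m'=m'$.

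(c) Maximizers $M'$ at $\lambda'\to\lambda$ form a maximizing sequence at $\lambda$, so they converge to $M$ by (a). The difference $\Lambda(\lambda')-\Lambda(\lambda)$ lies between $\frac12(\lambda'-\lambda)\ip{M}{WM}$ and $\frac12(\lambda'-\lambda)\ip{M'}{WM'}$.
\end{proof}

\section{Local neighborhoods via a ghost vertex}\label{sec:ghost}

\subsection{Preliminaries}
Fix a $(\delta,D)$-network, $t\in[0,1]$ and $h\in(0,1]$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $q,D,r,L$ and may change from line to line. We write $o(1)$ for a quantity that tends to zero as $\delta\to0$ with $h$ fixed, uniformly over networks, vertices and $t$. Recall that $n\ge1/\delta$.

We first record a Lipschitz property. Suppose that $B_A(x,r)\cong T\in\cT$ and that $y$ is at distance less than $r$ from $x$. Then $x$ is reached from $y$ by a path of length less than $r$ whose vertices all have degree at most $L$. For given $y$ there are at most $C$ such $x$. Hence
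\begin{equation}\label{eq:lipN}
|N_T(A+e)-N_T(A)|\le C/n\qquad\text{for all }e\in E,\ T\in\cT .
\end{equation}
Let $\Delta$ be any function on subsets of $E$ with
\begin{equation}\label{eq:Delta}
0\le\Delta\le C,\qquad |\Delta(A+e)-\Delta(A)|\le C/n .
\end{equation}

Add a \textbf{ghost} vertex $*$, joined to each $x\in V$ by an edge of weight $\beta_{x*}=g(h)$. Note that $h\le g(h)\le Ch$. On edge sets of the enlarged graph consider the probability measure
\[
\nu(A)=\nu_t(A)\propto q^{c(A)}\,e^{tn\Delta(A\cap E)}\prod_{e\in A}\beta_e ,
\]
where cycles through the ghost count towards $c(A)$. In this section $\EXP$ refers to $\nu$. Balls, the statistics $N_T$ and the matrix $\beta$ ignore the ghost. If $e\notin A$, then $\nu(A+e)/\nu(A)$ is $\beta_e$ times a factor $e^{O(t)}$, times a further factor $q$ if $e$ closes a cycle. The factor $e^{O(t)}$ is absent for ghost edges. In particular,
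\begin{equation}\label{eq:add}
\nu(A\cup F)\le\nu(A)\prod_{e\in F}(C\beta_e)\qquad\text{whenever }F\cap A=\emptyset.
\end{equation}

A vertex is \textbf{wet} if it is connected to $*$, and \textbf{dry} otherwise. Let $w_x$ be the indicator that $x$ is wet. Let $u_x$ be the indicator that $x$ is isolated, meaning that it meets no edge, not even a ghost edge. Let $K_x$ be the cluster of $x$ if $x$ is dry, and let $K_x=\emptyset$ otherwise. Define the random vectors
\begin{equation}\label{eq:m}
b=h+\beta w,\qquad m=f(b),\qquad \pi=(1-m)e^{-\beta(1-m)} .
\end{equation}
Since $h\le b\le D+1$, we have $b\le Cm$. Write $A^x$ for $A$ with all edges at $x$ deleted.

\begin{lem}\label{lem:basic}
For every $x\in V$ we have $\EXP|K_x|\le1/h$ and
\[
\EXP\sum_y\Big(|w_y(A)-w_y(A^x)|+|u_y(A)-u_y(A^x)|\Big)\le C/h .
\]
Moreover, $\EXP F(A^x)\le C\,\EXP F(A)$ for every function $F\ge0$.
\end{lem}
\begin{proof}
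Given $A$ and $y\in K_x(A)$, add the ghost edge at $y$. This multiplies the probability by $g(h)\ge h$. The map is injective, since the new edge is the only ghost edge that $x$ can reach by edges of $E$. So $h\,\EXP|K_x|\le1$.

Write $A=B\cup\{xy:y\in S\}$ with $B=A^x$. By \eqref{eq:add}, the sum of $\nu(A)$ over all $S$ is at most $C\nu(B)$, which gives the last assertion. Likewise the sum over all $S$ containing a given $y$ is at most $C\beta_{xy}\nu(B)$. Passing from $B$ to $A$ changes $u$ only on $\{x\}\cup S$, and changes $w$ only at $x$ and on the sets $K_y(B)$ with $y\in S\cap V$. The expected number of changes is thus at most $2+C\sum_{y\in V}\beta_{xy}(1+\EXP|K_y|)\le C/h$.
\end{proof}

Call a function $Y$ of the configuration \textbf{stable} if $|Y|\le C$ and $\max_x\EXP|Y(A)-Y(A^x)|=o(1)$. A vector is stable if its coordinates are, uniformly. Call a deterministic vector $\alpha$ \textbf{flat} if $0\le\alpha_x\le\delta$ and $\sum_x\alpha_x\le D$, and write $\alpha\cdot v=\sum_x\alpha_xv_x$. The rows of $\beta$ and the vector $a/n$ are flat.

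Sums, products and Lipschitz functions of stable variables are stable. If $\alpha$ is flat and $v$ is stable, then $\alpha\cdot v$ is stable, and by Lemma~\ref{lem:basic} so are $\alpha\cdot(vw)$ and $\alpha\cdot(vu)$. In particular $b$, $m$ and $\pi$ are stable.

\subsection{Resampling the edges at a vertex}

\begin{lem}\label{lem:star}
Let $x$ be isolated in $B$, and let $\nu(B)>0$. Evaluate $w$, $b$, $m$ and $K_y$ in $B$, and put $R_x(B)=\delta+\delta\sum_{y\in V}\beta_{xy}|K_y|$. Then
\begin{align*}
\nu(w_x=1\mid A^x=B)&=m_x+O(tb_x+R_x),\\
\nu(u_x=1\mid A^x=B)&=(1-m_x)e^{-(\beta(1-w))_x}+O(t+R_x).
\end{align*}
Moreover, $\EXP R_x(A^x)=o(1)$.
\end{lem}
\begin{proof}
For a possible neighborhood $S\subseteq V\cup\{*\}$ of $x$, let $j(S)$ be the number of its members that are wet in $B$, counting $*$ as wet. Put
\[
\omega(S)=\frac{\nu(B\cup\{xy:y\in S\})}{\nu(B)},\qquad \omega_0(S)=q^{(j(S)-1)_+}\prod_{y\in S}\beta_{xy}.
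\]
Both are at most $\prod_{y\in S}(C\beta_{xy})$. So the sets $S$ with two members in the same dry cluster contribute at most $CR_x$ to $\sum\omega$ and to $\sum\omega_0$. For every other $S$ we have $\omega(S)=\omega_0(S)e^{O(t|S|)}$, and hence
\[
|\omega(S)-\omega_0(S)|\le t\prod_{y\in S}(C\beta_{xy}).
\]
The right-hand side sums to $O(t)$ over all $S$. Over those $S$ with $j(S)\ge1$ it sums to $O(tb_x)$, by a union bound over a wet member.

Put $d=(\beta(1-w))_x$. The sum of $\omega_0$ over $j(S)=0$ is $\prod_{y\text{ dry}}(1+\beta_{xy})=e^d+O(\delta)$. The sum over $j(S)\ge1$ is the same product multiplied by
\[
\frac1q\Big(e^{qh}\prod_{y\in V\text{ wet}}(1+q\beta_{xy})-1\Big)=g(b_x)+O(\delta).
\]
For $q=0$ this factor is to be read as $b_x$. Let $X$ and $Y$ be the sums of $\omega$ over $j(S)\ge1$ and over $j(S)=0$. We have shown that
\[
X=e^dg(b_x)+O(tb_x+R_x),\qquad Y=e^d+O(t+R_x).
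\]
The two conditional probabilities are $X/(X+Y)$ and $1/(X+Y)$. The estimates follow, since $Y\ge1$ and $g(b_x)\le Cb_x$. The last assertion follows from Lemma~\ref{lem:basic}.
\end{proof}

\begin{lem}\label{lem:average}
Let $\alpha$ be flat. Let $X_x$, $x\in V$, be functions of the configuration with $|X_x|\le C$, and suppose that $Y=\alpha\cdot X$ is stable. If $\EXP\big(\EXP[X_x\mid A^x]\big)_+\le\eta$ for all $x$, then $\EXP(Y_+)^2\le C\eta+o(1)$.
\end{lem}
\begin{proof}
By stability,
\[
\EXP(Y_+)^2=\sum_x\alpha_x\EXP[X_xY_+(A)]=\sum_x\alpha_x\EXP\big[\EXP[X_x\mid A^x]\,Y_+(A^x)\big]+o(1).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:fields}
Let $\alpha$ be flat and let $v$ be stable. Then
\begin{gather}
\EXP\big(|\alpha\cdot(w-m)|-Ct\,\alpha\cdot b\big)_+=o(1),\label{eq:relative}\\
\EXP|\alpha\cdot(v(w-m))|+\EXP|\alpha\cdot(v(u-\pi))|\le C\sqrt t+o(1).\label{eq:absolute}
\end{gather}
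\end{corollary}
\begin{proof}
Take $X_x=\pm(w_x-m_x)-C_1tb_x$ with $C_1$ a large constant. By stability, $m_x$ and $b_x$ may be evaluated in $A^x$ at a cost of $o(1)$ in $L^1$. Then Lemma~\ref{lem:star} shows that Lemma~\ref{lem:average} applies with $\eta=o(1)$. This proves \eqref{eq:relative}, and in particular
\begin{equation}\label{eq:field}
\EXP|(\beta(w-m))_x|\le Ct+o(1)\qquad\text{for all }x.
\end{equation}
Next take $X_x=\pm v_x(w_x-m_x)$ or $X_x=\pm v_x(u_x-\pi_x)$. By Lemma~\ref{lem:star}, stability and \eqref{eq:field}, Lemma~\ref{lem:average} applies with $\eta=Ct+o(1)$. This proves \eqref{eq:absolute}.
\end{proof}

\subsection{The density of fixed trees}

\begin{proposition}\label{prop:trees}
For $T\in\cT$ and the random profile $m$ of \eqref{eq:m},
\[
\EXP|N_T-\FREQ(T;m)|\le C(\sqrt t+h)+o(1).
\]
\end{proposition}
\begin{proof}
Let $P(u,w)$ be the right-hand side of \eqref{eq:freq} with $(u,w)$ in place of $(\pi,m)$, so that $\FREQ(T;m)=P(\pi,m)$. Since $Q$ is a polynomial and the row sums of $\beta$ are bounded,
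\begin{equation}\label{eq:lipP}
|P(u,w)-P(u',w')|\le C(\|u-u'\|_1+\|w-w'\|_1)
\end{equation}
for all vectors with entries in $[0,1]$. We compare $N_T$ with $P(u,w)$, and then $P(u,w)$ with $P(\pi,m)$.

\emph{Step 1.} Define $N'$ like $N_T$, but count only those balls in which no vertex at height less than $r$ meets a ghost edge. By \eqref{eq:add}, the expected number of ghost edges is at most $Chn$. The argument for \eqref{eq:lipN} then gives $\EXP|N_T-N'|\le Ch$, and shows that $N'$ also satisfies \eqref{eq:lipN}. Put $Y=N'-P(u,w)$, so that $|Y|\le C$.

For $\mathbf x=(x_i)\in V^{V(T)}$ let $\tau=\{x_ix_j:ij\in E(T)\}$ and $\beta^{\mathbf x}=\prod_{ij\in E(T)}\beta_{x_ix_j}$. A ball counted by $N'$ is the image of exactly $|\stab_T|$ injective tuples $\mathbf x$. A tuple arises in this way precisely when $A=B\cup\tau$ for some $B$ in which the vertices $x_i$, $i\in T^\circ$, are isolated. Therefore
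\begin{equation}\label{eq:switch}
\EXP[N'Y]=\frac1{n|\stab_T|}\sum_{\mathbf x\text{ injective}}a_{x_o}\sum_B\nu(B\cup\tau)\,Y(B\cup\tau)\prod_{i\in T^\circ}u_{x_i}(B).
\end{equation}
We always have $\nu(B\cup\tau)\le C\beta^{\mathbf x}\nu(B)$.

Call $\mathbf x$ \emph{bad} for $B$ if $x_j\in K_{x_i}(B)\cup\{x_i\}$ for some $i\ne j$. To bound the weight of such tuples, root $T$ at $i$ and sum from the leaves inwards. The sum over $x_j$ contributes at most $\delta(1+|K_{x_i}|)$, and each other vertex different from $i$ contributes at most $D$. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:bad}
\EXP\,\frac1n\sum_{\mathbf x\text{ bad}}\beta^{\mathbf x}\le C\delta/h=o(1).
\end{equation}
Suppose that $\mathbf x$ is not bad and appears in \eqref{eq:switch}. Adding $\tau$ to $B$ creates $(J-1)_+$ independent cycles, where $J$ is the number of wet vertices among $(x_j)_{j\in\partial T}$. So
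\[
\nu(B\cup\tau)=(1+O(t))\,\nu(B)\,\beta^{\mathbf x}\,Q\big((w_{x_j}(B))_{j\in\partial T}\big).
\]
Adding $\tau$ changes $u$ and $w$ in at most $C+\sum_j|K_{x_j}(B)|$ coordinates. By \eqref{eq:lipN} and \eqref{eq:lipP},
\[
|Y(B\cup\tau)-Y(B)|\le\frac Cn\Big(1+\sum_j|K_{x_j}(B)|\Big).
\]
The $\nu$-expectation of the right-hand side is at most $C/(hn)=o(1)$.

Insert these estimates into \eqref{eq:switch}, using \eqref{eq:bad} first to discard the bad tuples and then to restore them. We obtain $\EXP[N'Y]=\EXP[P(u,w)Y]+O(t)+o(1)$. That is, $\EXP Y^2\le Ct+o(1)$.

\emph{Step 2.} The polynomial $Q$ is affine in each variable. Expanding it, we write $P(u,w)$ as a bounded linear combination of terms $(a/n)\cdot F_o$, where
\[
F_i=v^i\prod_{j\text{ child of }i}\beta F_j
\]
and each $v^i$ is one of the vectors $u$, $w$, $1$. Define $\hat F_i$ in the same way, with $\hat v^i$ the corresponding vector among $\pi$, $m$, $1$. Each $\hat F_i$ is stable.

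We claim that $\EXP|\alpha\cdot(F_i-\hat F_i)|\le C\sqrt t+o(1)$ for every flat $\alpha$. Argue by induction from the leaves, writing
\[
F_i-\hat F_i=v^i\Big(\prod_j\beta F_j-\prod_j\beta\hat F_j\Big)+(v^i-\hat v^i)\prod_j\beta\hat F_j .
\]
The first term is controlled in each coordinate by the induction hypothesis, applied to the rows of $\beta$. The second is controlled by \eqref{eq:absolute}. Taking $i=o$ and $\alpha=a/n$ completes the proof.
\end{proof}

\subsection{The random profile is nearly optimal}

\begin{proposition}\label{prop:optimal}
For every $\eps>0$ there is $t_0>0$, depending only on $\eps,q,D,r,L$, such that for $t,h\le t_0$,
\[
\nu\big(\cF(m)<\cF^*-\eps\big)\le\eps+o(1).
\]
\end{proposition}
\begin{proof}[Proof for $q\le2$]
Let $z=|\beta(w-m)|$. By \eqref{eq:relative} we have $z\le Ct\beta b+\rho$, where $\rho\ge0$ and $\EXP\rho_x=o(1)$ for each $x$. Also,
\[
\beta b\le C\beta m\le C(b+z)\le C(m+z).
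\]
So $z\le Ctm+2\rho$ if $t_0$ is small. Since $\psi(m)=b$, we have $\beta m-\psi(m)=\beta(m-w)-h$. Apply \eqref{eq:tangent} with $m'$ a maximizer, and recall that $m\ge h/C$. This gives
\[
\cF^*-\cF(m)\le\int\Big(\frac zm+hm\Big)\le Ct+h+\frac Ch\int\rho .
\]
The right-hand side has expectation at most $C(t+h)+o(1)$, and Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof for $q>2$]
Given $A$, color all wet vertices red. Independently, color each dry cluster red with probability $1/q$ and blue otherwise. Let $\sigma\in\{0,1\}^V$ be the indicator of red. For $p\in[0,1]^V$ define
\[
H(p)=-\log q+\log(q-1)\int(1-p)+\frac q2\ip{p}{\beta p}+\frac q{2(q-1)}\ip{1-p}{\beta(1-p)},
\]
and let $Z_0=\sum_\sigma e^{nH(\sigma)}$.

\emph{Step 1: the law of $\sigma$.} A pair $(A,\sigma)$ can occur exactly when no edge of $A$ joins a blue vertex to a red one or to $*$. Apart from the tilt, its weight is
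\[
q^{-n}(q-1)^{\#\text{blue clusters}}\prod_{e\in A}(q\beta_e).
\]
The number of blue clusters equals the number of blue vertices, minus the number of blue edges, plus the number of independent blue cycles. Let $c_{\rm dry}$ be the number of independent cycles in dry clusters.

Now sum over $A$, and note that $q-1>1$. The total weight of $\sigma$ is at least $e^{n(H(\sigma)-C\delta)}$. The part of it with $c_{\rm dry}\le hn$ is at most $e^{n(H(\sigma)+C(t+h))}$. Hence
\begin{equation}\label{eq:spin}
\nu(\sigma,\ c_{\rm dry}\le hn)\le e^{C(t+h+\delta)n}\,e^{nH(\sigma)}/Z_0 .
\end{equation}

\emph{Step 2: an identity.} For a profile $\mathsf m<1$ put $p=p(\mathsf m)=(1+(q-1)\mathsf m)/q$, and let $\Ber_p$ be the product measure on $\{0,1\}^V$ with mean $p$. Then for every $\sigma$,
\begin{multline}\label{eq:identity}
H(\sigma)=\tfrac12\ip{1}{\beta1}+(q-1)\cF(\mathsf m)+\tfrac1n\log\Ber_p(\sigma)\\
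+q\ip{\beta\mathsf m-\psi(\mathsf m)}{\sigma-p}+\tfrac{q^2}{2(q-1)}\ip{\sigma-p}{\beta(\sigma-p)}.
\end{multline}
To check this, expand the quadratic function $H$ around $p$. Its gradient there is $q\beta\mathsf m-\log(q-1)$. With $S$ the binary entropy function,
\[
\tfrac1n\log\Ber_p(\sigma)=-\int S(p)+\ip{q\psi(\mathsf m)-\log(q-1)}{\sigma-p}.
\]
The quadratic terms of $H(p)$ add up to $\frac12\ip{1}{\beta1}+\frac{q-1}2\ip{\mathsf m}{\beta\mathsf m}$. Finally,
\[
-\log q+(1-p)\log(q-1)+S(p)=-(q-1)I(\mathsf m),
\]
since both sides vanish at $\mathsf m=0$ and have the same derivative. This proves \eqref{eq:identity}.

Take $\mathsf m$ to be a maximizer, which is less than $1$ by \eqref{eq:fixed}. The last two terms of \eqref{eq:identity} have mean zero under $\Ber_p$, because $\beta$ has zero diagonal. By Jensen's inequality,
\begin{equation}\label{eq:Z0}
\tfrac1n\log Z_0\ge\tfrac12\ip{1}{\beta1}+(q-1)\cF^*.
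\end{equation}

\emph{Step 3: a net.} We construct $\mathcal N\subseteq\{0,1\}^V$ of size $e^{o(n)}$ such that every $w\in\{0,1\}^V$ has some $w'\in\mathcal N$ with $\|\beta(w-w')\|_1=o(1)$. Keep each element of the support of $w$ with probability $\theta=\sqrt\delta$, and call the resulting set $U$. Each coordinate of $\theta^{-1}\beta\one_U$ has variance at most $\delta D/\theta$. So there is an outcome with
\[
|U|\le3\theta n,\qquad\|\beta w-\theta^{-1}\beta\one_U\|_1\le3\sqrt D\,\delta^{1/4}.
\]
There are $e^{o(n)}$ sets of this size. For each one that occurs, put one corresponding $w$ into $\mathcal N$.

\emph{Step 4: conclusion.} For $\eta>0$ let $\mathcal E$ be the event that
\[
c_{\rm dry}\le hn,\qquad\|\beta(w-m)\|_1\le\eta,\qquad\|\beta(\sigma-p(m))\|_1\le\eta .
\]
Deleting an edge from a dry cycle and using \eqref{eq:add} gives $\EXP c_{\rm dry}\le C\delta\sum_x\EXP|K_x|=o(n)$. Given $A$, the variable $(\beta\sigma)_x$ has mean $(\beta p(w))_x$ and variance at most $\delta\sum_y\beta_{xy}|K_y|$. Together with \eqref{eq:field}, this shows that $\nu(\mathcal E^c)\le Ct/\eta+o(1)$.

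Suppose that $\mathcal E$ holds and $\cF(m)<\cF^*-\eps$. Choose $w'\in\mathcal N$ for $w$, and let $m'=f(h+\beta w')$. Then $\|m-m'\|_1=o(1)$, and $\cF$ is Lipschitz in $\|\cdot\|_1$ on profiles bounded by $f(D+1)$. So, up to errors $o(1)$,
\[
\cF(m')\le\cF^*-\eps,\qquad\|\beta m'-\psi(m')\|_1\le\eta+h,\qquad\|\beta(\sigma-p(m'))\|_1\le\eta .
\]
By \eqref{eq:identity} with $\mathsf m=m'$, and by \eqref{eq:Z0},
\[
e^{nH(\sigma)}/Z_0\le e^{n(-\eps+C(\eta+h)+o(1))}\sum_{w'\in\mathcal N}\Ber_{p(m')}(\sigma).
\]
Sum over all $\sigma$ that arise in this way and use \eqref{eq:spin}. We get
\[
\nu\big(\mathcal E,\ \cF(m)<\cF^*-\eps\big)\le e^{n(-\eps+C(\eta+t+h)+o(1))}.
\]
Choose $\eta$ and then $t_0$ so small that $C(\eta+2t_0)\le\eps/2$ and $Ct_0/\eta\le\eps$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:graphon}}\label{sec:proofs}

\subsection{Removing the ghost: proof of Theorem~\ref{thm:main}}
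Let $t=0$, fix $A\subseteq E$, and sum over all sets of ghost edges. This multiplies the weight of $A$ by $\prod_K(1+g(h|K|))$, where $K$ runs over the clusters of $A$. The product lies between $1$ and $e^{(1+q)hn}$. So if $Z_h$ is the partition function with the ghost, then for every event $\mathcal B$ determined by the edges in $E$,
\begin{equation}\label{eq:remove}
Z\le Z_h\le e^{(1+q)hn}Z,\qquad \mu(\mathcal B)\le e^{(1+q)hn}\nu_0(\mathcal B).
\end{equation}

\emph{Part} (ii). Let
\[
\Delta(A)=\inf\Big\{\sum_{T\in\cT}|N_T(A)-\FREQ(T;\mathsf m)|:\ \mathsf m\text{ is an $\eps$-optimal profile}\Big\}.
\]
By \eqref{eq:lipN}, this function satisfies \eqref{eq:Delta} with a constant that does not depend on $\eps$. Apply Proposition~\ref{prop:trees}, and Proposition~\ref{prop:optimal} with a sufficiently small multiple of $\eps$ in place of $\eps$. We find $t_0>0$ such that $\EXP_{\nu_t}\Delta\le\eps/4+o(1)$ whenever $t,h\le t_0$.

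Fix $h\le t_0$ with $(1+q)h\le t_0\eps/4$. Then choose $\delta$ so that the $o(1)$ term is at most $\eps/4$. We obtain
\[
\log\EXP_{\nu_0}e^{t_0n\Delta}=n\int_0^{t_0}\EXP_{\nu_t}\Delta\,dt\le t_0\eps n/2 .
\]
Markov's inequality and \eqref{eq:remove} give $\mu(\Delta\ge\eps)\le e^{-t_0\eps n/4}$.

\emph{Part} (iii). By \eqref{eq:lipP}, $\FREQ(T;\cdot)$ is Lipschitz in $\|\cdot\|_1$. Apply part (ii) with a smaller $\eps$ and use Lemma~\ref{lem:concave}.

\emph{Part} (i). Let $t=0$ and consider the networks $s\beta$ for $0<s\le1$. Switching a single edge $e=xy\in E$ gives
\begin{equation}\label{eq:edge}
\nu(e\in A)=s\beta_e\big(1+(q-1)\,\nu(x\leftrightarrow y)+O(\delta)\big).
\end{equation}
The event $x\leftrightarrow y$ means that both vertices are wet or that $y\in K_x$. We have $\sum_{x,y}\beta_{xy}\nu(y\in K_x)\le\delta n/h$. Put $\mathsf e(m)=\frac12\ip{m}{\beta m}$. By \eqref{eq:relative}, applied with $\alpha$ a row of $\beta$, we have $\EXP|\mathsf e(w)-\mathsf e(m)|=o(1)$. Thus
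\[
\frac1n\frac{d}{ds}\log Z_h(s\beta)=\frac{\EXP|A\cap E|}{sn}=\tfrac12\ip{1}{\beta1}+(q-1)\,\EXP\,\mathsf e(m)+o(1).
\]

For real $s$, let $\Gamma(s)$ be the maximum of $s\,\mathsf e(\mathsf m)-\int I(\mathsf m)$ over all profiles. This function is $D$-Lipschitz, with $\Gamma(0)=0$ and $\Gamma(1)=\cF^*$. If $m$ is $\eta^2$-optimal for $s\beta$, then
\[
\frac{\Gamma(s)-\Gamma(s-\eta)}\eta-\eta\le\mathsf e(m)\le\frac{\Gamma(s+\eta)-\Gamma(s)}\eta+\eta .
\]
The integral of either bound over $s\in[0,1]$ is $\cF^*+O(\eta)$. By Proposition~\ref{prop:optimal}, for small $h$ these bounds fail with probability at most $\eta^2+o(1)$. Integrating over $s$ and using \eqref{eq:remove}, we get
\[
\tfrac1n\log Z=\tfrac12\ip{1}{\beta1}+(q-1)\cF^*+O(\eta+h)+o(1).
\]
Choose $\eta$, $h$ and $\delta$ small, in this order. \qed

\subsection{Proof of Theorem~\ref{thm:graphon}}
Uniqueness is Lemma~\ref{lem:graphon}(b). The network on $G_n$ acts on step functions as $\lambda W_n$. Averaging a profile over the steps preserves $\ip{m}{W_nm}$ and does not increase $\int I(m)$. Since $\|W_n-W\|\to0$, the maxima $\cF^*$ therefore converge to $\Lambda(\lambda)$. Theorem~\ref{thm:main}(i) gives the free energy.

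Suppose that $M$ is unique. By Lemma~\ref{lem:graphon}(a), all $\eps$-optimal profiles of $G_n$ are close to $M$ in $L^2$ when $\eps$ is small and $n$ is large. Fix a continuous $a:[0,1]\to[0,1]$, and use its averages over the steps as vertex weights. Let $\FREQ(T;W)$ be the integral version of \eqref{eq:freq}, with kernel $\lambda W$ and profile $M$.

Evaluate the sums in \eqref{eq:freq} from the leaves to the root, as in Step~2 of Proposition~\ref{prop:trees}. This shows that $\FREQ(T;m_n)\to\FREQ(T;W)$ whenever $m_n\to M$ in $L^2$. By Theorem~\ref{thm:main}(ii), for every $\eps>0$ there is $c>0$ with
\begin{equation}\label{eq:conc}
\mu\big(|N_T(A_n)-\FREQ(T;W)|>\eps\big)\le e^{-cn}\qquad\text{for all large }n.
\end{equation}

In view of the Borel--Cantelli lemma, it remains to identify $\FREQ(T;W)$. We show that it is the expectation of $a$ at the location of the root, on the event that the first $r$ generations of $\kappa$ form $T$. Fix the locations of the vertices of $T$ and the set $J\subseteq\partial T$ of $\anc$ vertices at height $r$. A vertex of $T^\circ$ is then $\anc$ exactly when it has a descendant in $J$. By Definition~\ref{def:kappa}, the density of this labelled outcome is the product of the following factors:
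\begin{itemize}
\item $\lambda W(x_i,x_j)$ for each edge $ij$;
\item $M(x_i)$ for each $\anc$ vertex $i$, and $1-M(x_i)$ for each $\oth$ vertex $i$;
\item $\exp(-\lambda W(1-M)(x_i))$ for each $i\in T^\circ$;
\item $q^{j-1}/g(b(x_i))$ for each $\anc$ vertex $i\in T^\circ$ with $j$ children of type $\anc$.
\end{itemize}
The equation $M=f(b)$ says that $M=(1-M)g(b)$. So every $i\in T^\circ$ contributes $\pi(x_i)$, whatever its type. The powers of $q$ multiply to $q^{(|J|-1)_+}$, and summing over $J$ produces $Q$. Dividing by the $|\stab_T|$ labellings of each outcome gives $\FREQ(T;W)$. \qed

\subsection{Proof of Corollary~\ref{cor:regular}}
Let $F(s)=\frac\lambda2s^2-I(s)$. All row sums equal $\lambda$, so $\cF(m)\le\int F(m)$, with equality for constant profiles. Suppose that $F$ has a unique maximizer $\theta$. Then nearly optimal profiles are close to the constant $\theta$ in $\|\cdot\|_1$. Also $\FREQ(T;\theta)$ depends on the network only through its row sums, so it equals the corresponding quantity for $W\equiv1$. Theorem~\ref{thm:main}(ii) applies.

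For $q\le2$ the maximizer of $F$ is unique by Lemma~\ref{lem:concave}. For $q>2$, \eqref{eq:psi} shows that $\psi$ is first concave and then convex, so $F$ has at most one local maximum in $(0,1]$. Uniqueness can then fail only if $\max F=0$ is attained at a positive point. Since $F(s)$ is strictly increasing in $\lambda$ for $s>0$, this happens for at most one $\lambda$. \qed

\section{The giant cluster and uniform forests}\label{sec:giant}

The function $\frac1n\log Z$ is convex in $\log\lambda$, and its increments give the logarithmic moment generating function of $|A_n|$. If $M$ is unique, then the limit of this function is differentiable at $\lambda$, by Theorem~\ref{thm:graphon} and Lemma~\ref{lem:graphon}(c). Therefore, in probability and in mean,
\begin{equation}\label{eq:edges}
\frac{|A_n|}n\to\frac\lambda2\big(\ip{1}{W1}+(q-1)\ip{M}{WM}\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:giant}}
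\emph{The threshold.} Since $I(m)\ge m^2/(2+2q)$, we have $\lambda_c>0$. For $\lambda<\lambda_c$ the only maximizer is $0$, since any other one would make $\Lambda$ positive at all larger $\lambda$. For $\lambda>\lambda_c$ we have $M\ne0$. The equation $M=f(\lambda WM)$ shows that $W$ vanishes on $\{M=0\}\times\{M>0\}$. By connectivity, $M\ne0$ implies $M>0$ almost everywhere.

Let $\varphi\ge0$ be an eigenfunction of $W$ with eigenvalue $\|W\|$. It is bounded, and
\[
\cF_\lambda(s\varphi)=\tfrac{s^2}2(\lambda\|W\|-1)\|\varphi\|_2^2+\tfrac{s^3}6(q-2)\|\varphi\|_3^3+O(s^4).
\]
Thus $\lambda_c\le1/\|W\|$, with strict inequality if $q>2$. If $q\le2$ then $I(m)\ge m^2/2$, so $\lambda_c=1/\|W\|$, and continuity is Lemma~\ref{lem:graphon}(c). For (ii), note that $f(b)\le be^{qb}$ and $WM\le\int M$. So $M\ne0$ forces $\lambda\|W\|\exp(q\lambda\int M)\ge1$. As $\lambda_c\|W\|<1$, this keeps $\int M$ away from zero.

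\emph{Vertices in large clusters.} Let $\varrho(x)$ be the probability that an $\oth$ particle at $x$ has infinitely many descendants. Then
\[
-\log(1-\varrho)=\lambda W((1-M)\varrho).
\]
If $M>0$ almost everywhere, take the inner product with $M$. Since $(1-M)b\le(1-M)g(b)=M$, we get $\ip{M}{-\log(1-\varrho)}\le\ip{M}{\varrho}$, so $\varrho=0$. If $M=0$, then $\lambda\|W\|\le1$, and the inner product with $\varrho$ gives $\varrho=0$ again. So $\kappa$ is infinite precisely when its root is $\anc$.

Let $U_n$ be the set of vertices in clusters of size greater than $k_n$. Apply \eqref{eq:conc} to a countable dense set of test functions $a$. If $k_n\le\sqrt n$ tends to infinity slowly enough, we obtain
\begin{equation}\label{eq:weak}
\one_{U_n}\to M\quad\text{weakly in $L^2$, in probability.}
\end{equation}
It suffices to show that one cluster contains all but $o(n)$ vertices of $U_n$. This is trivial if $M=0$, so assume that $M>0$.

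\emph{Uniqueness of the giant.} For $q=1$ we quote \cite{BBCR}. For percolation with parameter $(\lambda+o(1))/n$ on graphs converging to a connected graphon $W$, the size of the largest cluster divided by $n$ converges in probability to the survival probability of the local limit. We have just seen that this probability is $\int M$.

Let $q\ne1$. The identity \eqref{eq:edge} holds for $\mu$ as well. Sum it over the edges, compare with \eqref{eq:edges}, and divide by $q-1$. This shows that the expected number of ordered pairs that are adjacent in $G_n$ and lie in the same cluster is $(\ip{M}{WM}+o(1))n^2$. At most $k_nn=o(n^2)$ of these pairs lie outside $U_n$. By \eqref{eq:weak} and the compactness of $W$, the expected number of all adjacent ordered pairs in $U_n$ is also $(\ip{M}{WM}+o(1))n^2$. So with probability tending to one, only $o(n^2)$ edges of $G_n$ join distinct clusters in $U_n$.

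Suppose that along a subsequence, with probability bounded away from zero, every cluster misses at least $\eps n$ vertices of $U_n$. Then we can choose outcomes with $\one_{U_n}\rightharpoonup M$ and partitions $U_n=S_n\sqcup S_n'$ into unions of clusters, such that both parts have at least $\eps n/3$ vertices and there are $o(n^2)$ edges of $G_n$ between them.

Let $\xi$ and $\xi'$ be subsequential weak limits of $\one_{S_n}$ and $\one_{S_n'}$. They are nonnegative and nonzero, with $\xi+\xi'=M>0$ and $\ip{\xi}{W\xi'}=0$. So $W$ vanishes on $\{\xi>0\}\times\{\xi'>0\}$, and these two sets have positive measure and cover $[0,1]$ up to a null set. This contradicts the connectivity of $W$. \qed

\subsection{Proof of Corollary~\ref{cor:forest}}\label{sec:forests}
Let $q=0$. The function $s(\lambda)$ is continuous by Lemma~\ref{lem:graphon}(c), and $s(\lambda)\le\lambda/2$. The equation $(1-M)\lambda WM=M$ gives
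\[
s(\lambda)=\int M+\tfrac\lambda2\ip{1-M}{W(1-M)} .
\]
Comparing $M$ with constant profiles close to $1$ shows that $\ip{M}{WM}\to\ip{1}{W1}$ as $\lambda\to\infty$. By nondegeneracy, $\int M\to1$. So $s(\cdot)$ takes every value in $(0,1)$.

Fix $\lambda$ with $s(\lambda)=s$, and let $z_k=\mu(|A_n|=k)$. Conditioned on having $k$ edges, $A_n$ is a uniform forest with $k$ edges. By \eqref{eq:conc} it suffices to prove that $z_{\lfloor sn\rfloor}=e^{-o(n)}$. By \eqref{eq:edges}, some $k=(s+o(1))n$ has $z_k\ge1/(2n)$. So it is enough to bound $z_{k+1}/z_k$ above and below by positive constants for all $k=(s+o(1))n$.

Deleting an edge shows that $(k+1)z_{k+1}\le\lambda nz_k/2$, which is the upper bound. For the lower bound take $\lambda'$ with $s(\lambda')>s$, and define $z'_k$ accordingly. Some $l=(s(\lambda')+o(1))n$ has $z'_l\ge1/(2n)$. The numbers of $k$-edge forests of any graph form a log-concave sequence in $k$, by Adiprasito, Huh and Katz \cite{AHK}. Hence for large $n$,
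\[
\frac{z_{k+1}}{z_k}=\frac\lambda{\lambda'}\,\frac{z'_{k+1}}{z'_k}\ge\frac\lambda{\lambda'}\Big(\frac{z'_l}{z'_k}\Big)^{1/(l-k)}\ge\frac\lambda{2\lambda'} .
\]
This completes the proof. \qed

\end{document}
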